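\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[An optimal uniform dynamical Mordell-Lang theorem]{An optimal uniform dynamical Mordell-Lang theorem for curves in tori of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

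\begin{abstract}
Let $\Phi$ be a self-map of $\bG_m^N$ over an algebraically closed field of characteristic $p$, let $\alpha$ be a point with infinite orbit, and let $V$ be an irreducible curve of degree $D$. Ghioca proved that the set $S$ of times at which the orbit meets $V$ is built from finitely many arithmetic progressions and sequences $\{b+aq^m\}$, with $q$ a power of $p$. We show that if $S$ has more than $C(N)D^2$ elements, then it is either a single arithmetic progression, or is cut out of a half-line by at most two such sequences with the same $b$ and $q$, possibly together with $b$ itself. The constant is independent of $p$, of the field, of $\Phi$ and of $\alpha$, and the order of growth $D^2$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $p$ is a prime, $\N$ is the set of positive integers, and $\N_0=\N\cup\{0\}$. Self-maps are morphisms of varieties, and a \emph{coset} in $\bG_m^N$ is a translate of a subtorus. The degree of a curve in $\bG_m^N$ is the degree of its closure in $\bP^N$. Given a self-map $\Phi$ of a variety, a point $\alpha$ and a closed subvariety $V$, we study the return set
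$$S:=\{n\in\N_0\colon \Phi^n(\alpha)\in V\}.$$

In characteristic $0$, the dynamical Mordell-Lang conjecture asserts that $S$ is eventually periodic (see \cite{book}). In characteristic $p$ the Frobenius produces other return sets, and Ghioca and Scanlon proposed a description of them by sums of powers of $p$ \cite[Conjecture~13.2.0.1]{book}. For curves in tori, Ghioca proved the following.

\begin{theorem}[{\cite[Theorem~1.3]{Ghioca}}]
\label{thm:ghioca}
Let $\Phi$ be a self-map of $\bG_m^N$ over an algebraically closed field $K$ of characteristic $p$, let $\alpha\in\bG_m^N(K)$, and let $V\subset\bG_m^N$ be an irreducible curve. Then $S$ is a finite union of arithmetic progressions (singletons being allowed), or a finite union of sets $\{ap^{km}+b\colon m\in\N_0\}$ with $a,b\in\Q$ and $k\in\N_0$.
\end{theorem}

Later work has enlarged the class of varieties and maps. Corvaja, Ghioca, Scanlon and Zannier \cite{CGSZ} treated surfaces in $\bG_m^N$. Xie and Yang \cite{XY1} described the return sets of maps of bounded degree, and disproved the conjecture of Ghioca and Scanlon for subvarieties of higher dimension. Criteria for $S$ to be eventually periodic were given in \cite{XY2} and by Gao and Yang \cite{GY}. These results are qualitative. They bound neither the number of sets in the union nor the size of $S$ when it is finite. Uniform bounds for monomial maps were obtained in characteristic $0$ by Silverman and Viray \cite{SV} and by Ostafe and Sha \cite{OS}. In characteristic $p$, the closest result we know is due to Koymans and Pagano \cite{KP}, who proved a conjecture of Voloch \cite{Voloch}: they bound, independently of $p$ and up to the action of the Frobenius, the number of points of a group of finite rank on a \emph{line} in $\bG_m^2$.

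We prove a uniform version of Theorem~\ref{thm:ghioca}, with the optimal dependence on the degree, and we describe $S$ with no exceptional elements whenever the bound is exceeded.

\begin{theorem}
\label{thm:main}
For each $N\in\N$ there is an effectively computable constant $C(N)$ with the following property. Let $K$ be an algebraically closed field of any characteristic $p>0$, let $\Phi$ be a self-map of $\bG_m^N$ over $K$, let $\alpha\in\bG_m^N(K)$ have infinite orbit, and let $V\subset\bG_m^N$ be an irreducible curve of degree $D$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $\#S\le C(N)D^2$.
\item[(ii)] $S$ is a single infinite arithmetic progression.
\item[(iii)] There are $n_0\in\N_0$, $b\in\Q$, a power $q>1$ of $p$, and a set $E\subset\Q$ with at most one positive and at most one negative element, such that
\begin{equation}
\label{eq:form}
S=\{b+aq^m\colon a\in E,\ m\in\N_0\}\cap[n_0,\infty).
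\end{equation}
Moreover, $V$ is a translate of a curve defined over $\F_q$, and an iterate of $\Phi$ acts as a translation on the smallest coset containing $V$.
\end{enumerate}
\end{theorem}

A finite orbit has an eventually periodic return set, so Theorem~\ref{thm:main} contains Theorem~\ref{thm:ghioca}. It also shows that an infinite return set which is not eventually periodic coincides, from some point on, with \emph{one} sequence $\{b+aq^m\}$. The next example shows that $D^2$ cannot be replaced by any function of smaller order, and that below this threshold $S$ has no structure at all.

\begin{example}
\label{ex:sharp}
Let $s,t$ be algebraically independent over $\F_p$, let $\Phi(x,y)=(sx,ty)$, and let $\alpha=(1,1)$. Then \emph{every} subset of $\N_0$ with $D(D+3)/2$ elements is the return set of an irreducible curve of degree $D$.

Indeed, let $\mu$ run over the monomials $s^it^j$ with $i+j\le d$, and let $n$ run over equally many distinct elements of $\N_0$. By the rearrangement inequality, the expansion of $\det(\mu^n)$ has a unique lexicographically largest term, so this determinant is nonzero. Hence a curve of degree $d$ contains at most $d(d+3)/2$ points of the orbit. Any $D(D+3)/2$ points of the orbit are zeros of a nonzero polynomial of degree at most $D$. Since $d(d+3)/2$ is strictly superadditive, this polynomial is irreducible of degree $D$, and it vanishes at no other point of the orbit.
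\end{example}

Each part of \eqref{eq:form} is needed.

\begin{example}
\label{ex:form}
Let $p\ge5$, and let $V\subset\bG_m^2$ be the curve over $\F_p$ with generic point
$$\sigma=\left(\frac{1+t}{1-t},\ \frac{1+2t}{1-2t}\right).$$
It contains $(1,1)$ and is stable under inversion. Let $\Phi$ be the translation by $\sigma$, and let $\alpha=\sigma^{-b}$ with $b\in\N$. By Lemma~\ref{lem:degree} below, $S$ consists of $b$ and of the nonnegative numbers $b\pm p^m$. Similarly, for the line $x+y=1$, the map $\Phi(x,y)=(x/t,\,y/(1-t))$ and the point $\alpha=(t^b,(1-t)^b)$, we get $S=\{b-p^m\colon m\in\N_0\}\cap\N_0$. Thus a finite return set may be arbitrarily large, even when $D=1$.
\end{example}

Our proof does not use Theorem~\ref{thm:ghioca}, nor the structure theorems of Moosa-Scanlon \cite{MS} and Derksen-Masser \cite{DM} on which it rests. In Section~\ref{sec:cyclic} we prove an optimal Mordell-Lang theorem for cyclic groups, and then explain our strategy. Section~\ref{sec:heights} contains what we need on linear recurrence sequences and heights. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

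\section{The Mordell-Lang problem for cyclic groups}
\label{sec:cyclic}

In Sections~\ref{sec:cyclic} and~\ref{sec:heights}, $k$ is an algebraically closed field of characteristic $p$, and $K$ is an algebraic closure of $k(t)$. We write $G=\bG_m^N$. The group $W:=G(K)/G(k)$ is a $\Q$-vector space, which we write additively; the class of $x$ is $\bar x$. We write $[r]V$ for the image of $V$ under $x\mapsto x^r$. Note that $[p]V$ is the conjugate of $V$ by the Frobenius automorphism of $K$. In this section all implied constants are absolute.

\begin{theorem}
\label{thm:cyclic}
There is an absolute constant $C_0$ with the following property. Let $V\subset G$ be an irreducible curve of degree at most $D$ which is not a coset, and let $\beta\in G(K)\setminus G(k)$. If $V$ meets $\beta^mG(k)$ for more than $C_0D^2$ integers $m$, then there is $c\in G(K)$ with $\bar c\in\Q\bar\beta$ such that $c^{-1}V$ is defined over $k$.
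\end{theorem}

We use the following two facts here and again in Section~\ref{sec:proof}.

\begin{theorem}[Beukers-Schlickewei \cite{BS}]
\label{thm:BS}
The equation $x+y=1$ has at most $2^{8r+8}$ solutions in a subgroup of $(\C^*)^2$ of rank $r$.
\end{theorem}

\begin{lemma}
\label{lem:degree}
Let $V\subset G$ be an irreducible curve which is not a coset.
\begin{enumerate}
\item[(a)] If $r,s$ are nonzero integers and $[r]V$ is a translate of $[s]V$, then $r/s\in\pm p^\Z$.
\item[(b)] If $V$ is defined over $k$, and $x,x'\in V(K)$ satisfy $\bar x'=\rho\bar x\ne0$ with $\rho\in\Q$, then $\rho\in\pm p^\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The stabilizer of $V$ in $G(K)$ is finite, say of order $e$. If $z^e$ stabilizes $[e]V$, then $zV=\zeta V$ for some $\zeta$ with $\zeta^e=1$, and so $z^e=1$. Replacing $V$ by $[e]V$, we may thus assume that the stabilizer is trivial. Write $r=r_0p^i$ with $p\nmid r_0$. The map $[r_0]$ is \'etale and generically injective on $V$, hence birational on $V$. So it multiplies the degree of each coordinate function by $|r_0|$. These degrees are unchanged by $[p]$ and by translations, and (a) follows.

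(b) Both points are generic points of $V$ over $k$. Writing $\rho=r/s$, we get $[s]V=\zeta\cdot[r]V$ for some $\zeta\in G(k)$, and (a) applies.
\end{proof}

We first prove Theorem~\ref{thm:cyclic} for $N=2$. The proof starts with a descent by derivations, in the tradition of \cite{Voloch,Derksen,DM}. Each step of the descent leaves behind $O(D^2)$ solutions, and the main point is to show that all the steps together leave behind only $O(D^2)$.

\subsection{Descent}

Let $N=2$, with coordinates $X,Y$. Suppose that $X^iY^j$ is a $p$-th power in $K(V)$ for some $(i,j)\not\equiv(0,0)\bmod p$. By symmetry we may assume that $X^iY=Y_1^p$ with $0\le i<p$. Then $Y_1$ has degree at most $\max(\deg X,\deg Y)$ as a function on $V$. We replace $V$ and $\beta$ by their preimages under the bijective isogeny $(X,Y_1)\mapsto(X,Y_1^pX^{-i})$. This process stops, since it enlarges the group generated by the divisors of the coordinates inside a fixed lattice of rank $2$. So, after doubling $D$, we may assume that no such $(i,j)$ exists.

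Let $f$ be an irreducible equation of $V$, and put $\nabla f=(Xf_X,Yf_Y)$. The logarithmic Gauss map
$$\gamma:=\frac{dY/Y}{dX/X}=-\frac{Xf_X}{Yf_Y}\in K(V)$$
has degree $d\le D^2$. It is not a $p$-th power. Indeed, if $\gamma=\gamma_1^p$, the Cartier operator gives $\gamma_1=\gamma$, so that $\gamma\in\F_p$ and $YX^{-\gamma}$ is a $p$-th power. Thus $\gamma$ is nonconstant and separable. Let $V^\circ$ be the set of smooth points of $V$ at which $\gamma\colon V\dashrightarrow\bP^1$ is \'etale. By the Hurwitz formula,
\begin{equation}
\label{eq:bad}
\#(V\setminus V^\circ)=O(D^2).
\end{equation}

For $j\in\Z$, let $K_j$ be the separable closure of $k(t^{p^j})$ in $K$, and let $\partial_j$ be the derivation $d/d(t^{p^j})$ of $K_j$. Its kernel is $K_{j+1}=K_j^p$. The union of the $K_j$ is $K$ and their intersection is $k$. So, after shifting the indices, we may assume that $\beta\in G(K_0)\setminus G(K_1)$. Then for $j\ge0$, $m\in\Z$ and $\zeta\in G(k)$,
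\begin{equation}
\label{eq:level}
\zeta\beta^m\in G(K_j)\quad\text{if and only if}\quad p^j\mid m.
\end{equation}
We put $\beta_j=\beta^{p^j}$ and $e_j=\partial_j\log\beta_j\in K_j^2\setminus\{0\}$, where logarithmic derivatives are taken coordinatewise.

Let $Z$ be a finite set of more than $D^2$ integers $m$ for which there is a point $x_m\in V\cap\beta^mG(k)$, and fix one such point for each $m$. \emph{We assume that the conclusion of Theorem~\ref{thm:cyclic} fails, and we prove that $\#Z=O(D^2)$.}

By B\'ezout's theorem, $V$ is defined over $K_0$. Choose $L_0$ such that the elements of $Z$ are distinct modulo $p^{L_0}$. Let $L\in[0,L_0]$ be the largest integer such that $\beta^{-\nu}V$ is defined over $K_L$ for some $\nu\in\Z$. Translating $V$ and $Z$, we assume that $\nu=0$ and $f\in K_L[X,Y]$. We abbreviate $\partial=\partial_L$ and $e=e_L=(e',e'')$.

\begin{claim}
\label{claim:top}
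At most $4D^2$ elements of $Z$ are divisible by $p^L$.
\end{claim}

\begin{proof}
We may assume that $L<L_0$. Let $\partial$ act on the coefficients of polynomials. Since $\gamma$ is nonconstant, $e\cdot\nabla f$ is not identically zero on $V$, and we set
$$R=-\frac{\partial f}{e\cdot\nabla f}\in K_L(V).$$
The rule $g\mapsto\partial g+R\,e\cdot\nabla g$ kills $f$, so it defines a derivation $\xi$ of $K_L(V)$ extending $\partial$.

Let $m=lp^L\in Z$, and omit the at most $D^2$ points at which $e\cdot\nabla f$ vanishes. As $\partial\log x_m=le$, differentiating $f(x_m)=0$ gives $R(x_m)=l$. Hence $(\xi g)(x_m)=\partial(g(x_m))$ for all polynomials $g$, and so $(\xi R)(x_m)=\partial l=0$. The function $(e\cdot\nabla f)^3\xi R$ is given by a polynomial of degree at most $3D$. The claim therefore follows unless $\xi R=0$.

Suppose that $\xi R=0$. Recall the identity $\delta^p(u)/u=w^p+\delta^{p-1}(w)$, where $\delta$ is a derivation and $w=\delta(u)/u$. Since $\partial^p=0$, it gives $\partial^{p-1}e'=-e'^p$ and $\partial^{p-1}e''=-e''^p$. Applying it to $\xi$, we obtain
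$$\xi^p(X)/X=(R^p-R)e'^p,\qquad \xi^p(Y)/Y=(R^p-R)e''^p.$$
But $\xi^p$ is a $K_L$-linear derivation, so $(R^p-R)(e''^p-\gamma e'^p)=0$. As $\gamma$ is nonconstant, $R$ is a constant $l\in\F_p$. Let $f_1$ be the multiple of $f(\beta_L^l\,\cdot)$ normalized to have one coefficient equal to $1$. Then $\partial f_1$ vanishes on $\beta_L^{-l}V$ and has smaller support than $f_1$, so $\partial f_1=0$. Thus $\beta_L^{-l}V$ is defined over $K_{L+1}$, contrary to the choice of $L$.
\end{proof}

For $1\le\ell\le L$, let $Z_\ell$ be the set of $m\in Z$ with $p$-adic valuation $L-\ell$ and with $x_m\in V^\circ$. For such $m$ we have $K_L(x_m)=K_{L-\ell}$ by \eqref{eq:level}, so $x_m$ is a closed point of degree $p^\ell$ over $K_L$. Applying $\partial_{L-\ell}$ to $f(x_m)=0$ gives
\begin{equation}
\label{eq:gauss}
e_{L-\ell}\cdot\nabla f(x_m)=0.
\end{equation}
So the points $x_m$ with $m\in Z_\ell$ lie in one fiber of $\gamma$, and $\#Z_\ell\le d$.

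\begin{claim}
\label{claim:levels}
The number of nonempty sets $Z_\ell$ is $O(\log 2D)$.
\end{claim}

\begin{proof}
It suffices to exclude the existence of $m\in Z_\ell$ and $m'\in Z_{\ell'}$ with $\ell<\ell'$ and $Q:=p^\ell>4D^6$. Put $q=p^{\ell'-\ell}$. The curve $V'=[q]V$ is defined over $K_L$, and $qm'$ has valuation $L-\ell$. By \eqref{eq:gauss} for $V$ and for $V'$, the point $P=(x_m,x_{m'}^q)$ lies on the fiber product of $V^\circ$ and $V'^\circ$ over their Gauss maps. Let $\Sigma$ be the component through $P$, and let $x,x'\colon\Sigma\to G$ be the projections. Their coordinates have degree at most $D^3$, and $P$ has degree $Q$ over $K_L$.

By the pigeonhole principle, there are integers $r,s$, not both zero, with $|r|,|s|\le\sqrt Q$ and $rm\equiv sqm'\bmod p^L$. They are then both nonzero and have the same $p$-adic valuation. The map $x^rx'^{-s}$ takes at $P$ a value $c_0\in G(K_L)\cap\beta^\Z G(k)$. Its coordinates have degree at most $2\sqrt QD^3<Q$, so they are constant. Hence $[r]V=c_0\cdot[sq]V$, and Lemma~\ref{lem:degree}(a) gives $s=\pm r$.

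Choose $c$ with $c^{r-sq}=c_0$; then $\bar c\in\Q\bar\beta$. The curve $V_1=[r](c^{-1}V)$ satisfies $[\pm q]V_1=V_1$, so it is defined over $\F_{q^2}$. Therefore $c^{-1}V$ is defined over $k$, contrary to our assumption.
\end{proof}

\subsection{Counting pairs}

The curve $V^\circ\times_{\bP^1}V^\circ$ is \'etale over each factor. Since $K_L$ is separably closed, its components are smooth and geometrically irreducible over $K_L$. Let $\Sigma$ be a component, let $d_\Sigma$ be its degree over either factor, and let $F=K_L(\Sigma)$. We view the projections as points $x=(X,Y)$ and $x'$ of $G(F)$. Put
$$F_j:=K_LF^{p^j}=F\cap K(\Sigma)^{p^j}.$$
Neither $x$ nor $x'$ lies in $G(F_1)$. We attach to $\Sigma$ the two invariants
\begin{align*}
i(\Sigma)&=\sup\{n\ge0\colon x'\in x^\Z\,\beta_L^\Z\,G(F^{p^n})\},\\
J(\Sigma)&=\sup\{n\ge0\colon x'\in x^\Z\,G(F_n)\},
\end{align*}
which satisfy $i(\Sigma)\le J(\Sigma)\le\infty$. For $m,m'\in Z_\ell$, the pair $(x_m,x_{m'})$ is a closed point, with residue field $K_{L-\ell}$, of exactly one component.

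\begin{claim}
\label{claim:infinite}
Given $m\in Z_\ell$, there are at most two $m'\in Z_\ell$ such that $(x_m,x_{m'})$ lies on a component with $J(\Sigma)=\infty$.
\end{claim}

\begin{proof}
Let $\dv x$ be the pair of divisors of the coordinates of $x$ on the smooth projective model of $\Sigma$ over $K$. For every $n\ge1$ there is $r_n$ prime to $p$ with $\dv x'\equiv r_n\dv x\bmod p^n$. Hence $\dv x'=\rho\dv x$ for a rational $p$-adic unit $\rho$. By Lemma~\ref{lem:degree}(a) we have $\rho=\pm1$. So $x'=cx^{\pm1}$ with $c\in G(K)$ and $V=c\cdot[\pm1]V$. The stabilizer of $V$ is finite, so $\bar c$ is determined by the sign. Thus $m$ and the sign determine $m'$.
\end{proof}

\begin{claim}
\label{claim:pairs}
Suppose that $J(\Sigma)<\infty$, and put $j=J(\Sigma)-i(\Sigma)$. The number of pairs $m,m'\in Z_\ell$ with $(x_m,x_{m'})\in\Sigma$ is $O(d_\Sigma D^2\,\varepsilon(\ell,j))$, where
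$$\varepsilon(\ell,j)=\begin{cases}p^{1-\ell}&\text{if }\ell<j,\\ 1&\text{if }\ell=j,\\ p^{1+j-\ell}&\text{if }\ell>j.\end{cases}$$
\end{claim}

\begin{proof}
We begin with two estimates on the regular projective model of $F/K_L$. The function field $K_L(V)/K_L$ has genus at most $D^2$. By the Hurwitz formula, its differents over $K_L(X)$ and over $K_L(\gamma)$ have degree $O(D^2)$. The field $F$ is a compositum of two copies of $K_L(V)$ over $K_L(\gamma)$, so its different over the first copy divides the pullback of the different of the second copy over $K_L(\gamma)$. Hence the different $\mathfrak D$ of $F/K_L(X)$ has degree $O(d_\Sigma D^2)$. In particular, the geometric genus of $\Sigma$ is $O(d_\Sigma D^2)$.

Extend $\partial$ to $F$ by $\partial X=0$. It preserves $K_L[X]$ and $K_L[1/X]$. The integral closures of these rings in $F$ are local complete intersections over them, with Jacobian determinant generating the different (see \cite[\S10]{Kunz}). By Cramer's rule, $\partial$ maps each local ring of the model into the inverse different. So for $u\in F^*$ the polar divisor of $\partial u/u$ is at most $\mathfrak D+(u)_0+(u)_\infty$, and
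\begin{equation}
\label{eq:KS}
\deg(\partial u/u)\le2\deg u+O(d_\Sigma D^2).
\end{equation}

Let $i=i(\Sigma)$, and write $x'=x^r\beta_L^sU^{p^i}$ with $0\le r<p^i$ and $U\in G(F)$. The coordinates of $x$, $x'$ and $U$ have degree at most $d_\Sigma D$. If $x'x^{-r'}\in G(F_i)$, then $r'\equiv r\bmod p^i$. So the definitions of $J(\Sigma)$ and $i(\Sigma)$ provide $r_1\in\Z$ such that $U_1=Ux^{-r_1}$ satisfies
\begin{equation}
\label{eq:U}
U_1\in G(F_j),\qquad U_1\notin x^\Z G(F_{j+1}),\qquad U_1\notin\beta_L^\Z G(F^p).
\end{equation}

Let $P=(x_m,x_{m'})$ be one of the pairs to be counted, put $\kappa=L-\ell$, and let $\cO$ be the local ring of $\Sigma$ at $P$. We have $U(P)\in G(K_\kappa)$ and $U(P)^{p^i}\in\beta^\Z G(k)$. By \eqref{eq:level}, it follows that
\begin{equation}
\label{eq:value}
U_1(P)\in\beta^\Z G(k).
\end{equation}
The field $F_j$ is the function field of the $j$-th Frobenius twist $\Sigma_j$ of $\Sigma$. This is a smooth curve over $K_L$, and its local ring at the image $P_j$ of $P$ is $\cO_j=K_L\cO^{p^j}$. The residue field of $\cO_j$ is $K_{\min(L,\kappa+j)}$, and $U_1\in G(\cO_j)$.

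{\bf Case $\ell=j$.} There are at most $d\le D^2$ choices for $m$, and then at most $d_\Sigma$ choices for $m'$.

{\bf Case $\ell>j$.} Here $\kappa+j<L$. By \eqref{eq:level} and \eqref{eq:value}, there is $l\in\{0,\dots,p-1\}$ such that $U_1x^{-lp^j}$ takes at $P$ a value in $G(K_{\kappa+j+1})$. Fix $l$. By \eqref{eq:U}, some coordinate $u$ of $U_1x^{-lp^j}$ lies in $F_j\setminus F_{j+1}$, so $du/u$ is a nonzero differential of $\Sigma_j/K_L$. The map $g\mapsto\partial_{\kappa+j}(g(P))$ is a nonzero $K_L$-linear derivation from $\cO_j$ to its residue field, and it kills $u$. As $\Sigma_j$ is a smooth curve, $du/u$ vanishes at $P_j$. Over $K$, this zero has multiplicity at least $[K_{\kappa+j}:K_L]=p^{\ell-j}$.

On the other hand, the poles of $du/u$ on the smooth projective model over $K$ are simple, and they lie under the zeros and poles of the coordinates of $x$ and $x'$. So $du/u$ has $O(d_\Sigma D^2)$ zeros counted with multiplicity. Summing over the $p$ values of $l$ gives the bound.

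{\bf Case $\ell<j$.} Here $\kappa+j>L$. By \eqref{eq:level} and \eqref{eq:value}, $U_1(P)\in\beta_L^lG(k)$ for some $l\in\Z$. The derivation $\partial$ kills the elements of $\cO^{p^j}$, and also their values at $P$, which lie in $K_{L+1}$. Hence $\partial$ commutes with evaluation at $P$ on $\cO_j$, and so $\partial\log U_1-le$ vanishes at $P$.

This pair of functions is not identically zero, by \eqref{eq:U} and because the kernel of $\partial$ on $F_1$ is $F^p$. It equals $\partial\log U-r_1\partial\log x-le$, so its coordinates have degree $O(d_\Sigma D^2)$ by \eqref{eq:KS}. Since $P$ has degree $p^\ell$, summing over $l$ modulo $p$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
We continue with $N=2$. For finite $i\le J$, let $d(i,J)$ be the sum of the $d_\Sigma$ over the components with invariants $i$ and $J$. We show that
\begin{equation}
\label{eq:sqrt}
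\sum_{i,J}\sqrt{d(i,J)}=O(D).
\end{equation}
Let $\Omega$ be a separable closure of $K_L(\gamma)$. The generic fiber of $\gamma$ consists of $d$ points of $G(\Omega)$, permuted transitively by the Galois group. The invariants of the component through a pair $(x,x')$ of these points may be computed with $\Omega$ in place of $F$, since $\Omega/F$ is separable. For fixed $x$, exactly $d(i,J)$ points $x'$ give the invariants $i$ and $J$.

For each $n$, the condition $x'\in x^\Z\beta_L^\Z G(\Omega^{p^n})$ defines an equivalence relation, because for $n\ge1$ the exponent of $x$ must be prime to $p$. The relation is Galois invariant, so its classes have a common size $s_n$, and $s_{n+1}\mid s_n$. The value $i=n$ occurs only if $s_{n+1}<s_n$, and then $s_{n+1}\le s_n/2$. So, if the finite values of $i$ which occur are $i_0<i_1<\cdots$, then $d(i_r,J)\le s_{i_r}\le2^{-r}d$. The same reasoning applies to the finite values $J_0<J_1<\cdots$ of $J$. Thus $d(i_r,J_{r'})\le2^{-\max(r,r')}d$, which proves \eqref{eq:sqrt}.

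Let $z_\ell=\#Z_\ell$. By Claims~\ref{claim:infinite} and~\ref{claim:pairs},
$$z_\ell(z_\ell-2)\le O(D^2)\sum_{i,J}d(i,J)\,\varepsilon(\ell,J-i),$$
and hence
$$z_\ell\le2+O(D)\sum_{i,J}\sqrt{d(i,J)}\,\sqrt{\varepsilon(\ell,J-i)}.$$
For all $j$ and $p$ we have $\sum_{\ell\ge1}\sqrt{\varepsilon(\ell,j)}<8$. Summing over the nonempty $Z_\ell$, and using Claim~\ref{claim:levels} and \eqref{eq:sqrt}, we get $\sum_\ell z_\ell=O(D^2)$. With \eqref{eq:bad} and Claim~\ref{claim:top}, this gives $\#Z=O(D^2)$ and settles the case $N=2$.

Now let $N$ be arbitrary. We may assume that the first coordinate of $\beta$ is not in $k$. For $j\ge2$, let $\pi_j$ be the projection to the coordinates $1$ and $j$, and let $V_j$ be the closure of $\pi_j(V)$. Each $V_j$ is a curve of degree at most $D$, and at least one of them is not a coset. If $V_j$ is not a coset, the case $N=2$ gives $b_j\in\Q$ such that $\pi_j(c)^{-1}V_j$ is defined over $k$ whenever $\bar c=b_j\bar\beta$. By Lemma~\ref{lem:degree}(b), the nonzero numbers $m-b_j$ lie in one coset of $\pm p^\Z$ in $\Q^*$. If $b_j\ne b_l$, then Theorem~\ref{thm:BS}, applied with $r\le3$ to
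$$\frac{m-b_j}{b_l-b_j}+\frac{m-b_l}{b_j-b_l}=1,$$
leaves at most $2^{32}+2$ values of $m$. So, for $C_0$ large, the $b_j$ have a common value $b$.

Choose $c$ with $\bar c=b\bar\beta$. If $V_j$ is a coset, then a character which is constant on $V_j$ maps $\pi_j(\beta)$, $\pi_j(c)$ and $V_j$ into $k$. Thus all the curves $\pi_j(c)^{-1}V_j$ are defined over $k$. The intersection of their preimages in $G$ is one-dimensional, and $c^{-1}V$ is one of its components. So $c^{-1}V$ is defined over $k$.
\end{proof}

\subsection{Strategy for proving Theorem~\ref{thm:main}}

We split the orbit into a bounded number of subsequences and look at the valuations of their coordinates. Unless these move along a straight line at every place, there are $O(D^2)$ returns. If they do, then the subsequence is a sum of components with different rates of growth. When there are two or more components, a comparison of heights again leaves $O(D^2)$ returns. When there is only one, Theorem~\ref{thm:cyclic} applies and leads to alternative (ii) or (iii). Alternative (ii) comes from the following observation of Ghioca \cite[Remark~2.5]{Ghioca}.

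\begin{proposition}
\label{prop:AP}
In the setting of Theorem~\ref{thm:main}, suppose that $S\ne\emptyset$ and $\Phi^r(V)\subseteq V$ for some $r\in\N$. Then $S$ is a single infinite arithmetic progression.
\end{proposition}

\begin{proof}
For $m<n$ in $S$, the map $\Phi^{n-m}$ sends the infinitely many points $\Phi^{m+jr}(\alpha)$ of $V$ into $V$, so it maps $V$ into $V$. Let $r_0$ be the least positive difference of two elements of $S$. Then $S\supseteq\min S+r_0\N_0$, and equality holds by the minimality of $r_0$.
\end{proof}

\section{Linear recurrence sequences and heights}
\label{sec:heights}

From now on, implied constants may depend on $N$, but on nothing else.

\subsection{Linear recurrence sequences}

A complex linear recurrence sequence with nonzero characteristic roots is \emph{non-degenerate} if no quotient of two distinct roots is a root of unity.

\begin{theorem}[Schmidt \cite{Schmidt}]
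\label{thm:schmidt}
The number of zeros of a nonzero non-degenerate linear recurrence sequence is bounded by an explicit function of its order.
\end{theorem}

\subsection{Heights on a curve}

We let $v$ run over the places of a finite extension of $k(t)$ containing the elements under consideration. The valuations extend those of $k(t)/k$, and sums over $v$ carry the usual weights which make them independent of the extension. The height of a nonzero vector is $h(z_1,\dots,z_n)=-\sum_v\min_iv(z_i)$. For $z\in K^*$ we put $h(z)=h(1,z)=\frac12\sum_v|v(z)|$. The height of a polynomial is that of its vector of coefficients, and it is additive in products by Gauss's lemma.

The height of a subspace $H\subseteq K^n$ is that of its Pl\"ucker vector. It equals the height of $H^\perp$, and it is at most the sum of the heights of any nonzero vectors spanning $H$ (see \cite[\S2.8]{BG}). If $H\ne0$, then
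\begin{equation}
\label{eq:siegel}
\inf\{h(z)\colon z\in H\setminus\{0\}\}\le h(H)/\dim H.
\end{equation}
This is the absolute Siegel lemma of Roy and Thunder \cite{RT}, and in characteristic $p$ it is immediate. If $H$ is defined over a field $K'$ of genus $g$, the Riemann-Roch theorem gives \eqref{eq:siegel} with an error $g/[K':k(t)]$, and one may replace $K'$ by $K'^{1/p^j}$, which has the same genus.

For $x\in G(K)$, let $w_v(x)\in\Q^N$ be the vector of valuations of its coordinates. The maps $w_v$ are linear on $W$ and jointly injective. Let $V\subset G$ be an irreducible curve of degree at most $D$. For a point $P$ of its smooth projective model, let $m_P\in\Z^N$ be the vector of orders of the coordinates at $P$. We identify $\Z^N$ with the group of characters of $G$, and for $\psi\in\R^N$ and $x\in W$ we put
$$\deg\psi=\frac12\sum_P|\langle\psi,m_P\rangle|,\qquad h_\psi(x)=\frac12\sum_v|\langle\psi,w_v(x)\rangle|.$$
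These are seminorms in $\psi$. For a character, they are its degree on $V$ and the height of its value at $x$. Let $W_V$ be the space of $x\in W$ such that $h_\psi(x)=0$ whenever $\deg\psi=0$. It contains $\bar x-\bar x'$ for all $x,x'\in V(K)$. For $x\in W_V$ and $\deg\psi>0$ we set
$$g_\psi(x)=\frac{h_\psi(x)}{\deg\psi},\qquad \|x\|=\sup_\psi g_\psi(x).$$
Then $\|\cdot\|$ is a norm on $W_V$. None of these notions changes if $V$ is translated.

In the rest of this section we assume that $V$ contains the identity, so that $g_\psi$ and $\|\cdot\|$ are defined on $V(K)$. The functions $g_\psi$ are asymptotic to each other, by the classical quasi-equivalence of heights; see Habegger \cite{Habegger} for a quantitative form based on the absolute Siegel lemma. We need a version for many points at once, in which the main error term is paid only once.

\begin{lemma}
\label{lem:plane}
Let $X,Y$ be characters of positive degree, and put $\Delta=\deg X\cdot\deg Y$. Suppose that $V$ has more than $4\Delta$ points with $\|x\|\le\eta$.
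\begin{enumerate}
\item[(a)] For all but finitely many $c\in k^*$, the average of $g_Y$ over the fiber $X=c$ of $V$, counted with multiplicities, is at most $16\eta$.
\item[(b)] If $X$ takes distinct values at $x_1,\dots,x_M\in V(K)$, and $0<\delta<1/2$, then
$$(1-2\delta)\sum_ig_X(x_i)\le\sum_ig_Y(x_i)+32\,\delta^{-1}(\Delta+M)\eta.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be an irreducible equation for the image of $V$ under $(X,Y)$, and let $e$ be the degree of $V$ over this image. Then $f$ has degree $a=\deg Y/e$ in $X$ and degree $b=\deg X/e$ in $Y$.

A polynomial of bidegree at most $(2a,2b)$ defines a function of degree at most $4eab\le4\Delta$ on $V$. So it vanishes at the given points exactly when it is a multiple of $f$. By Gauss's lemma, the space of these multiples has height $(a+1)(b+1)h(f)$. Its orthogonal complement is spanned by at most $(2a+1)(2b+1)$ vectors of values of monomials, each of height at most $4eab\eta$. Hence
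\begin{equation}
\label{eq:hf}
h(f)\le16eab\eta.
\end{equation}

(a) For almost all $c$, the values of $Y$ on the fiber are the roots of $f(c,Y)^e$. The sum of their heights is at most $eh(f)\le16\Delta\eta$.

(b) Put $H_X=\sum_ih_X(x_i)$, $H_Y=\sum_ih_Y(x_i)$ and $J=\lceil(b+M/a)/\delta\rceil$. Consider the polynomials of degree less than $a$ in $X$ and less than $J$ in $Y$ which vanish at all the $x_i$. They form a space of dimension at least $aJ-M\ge(1-\delta)aJ$, and of height at most $aH_X+JH_Y$. If $f_1\ne0$ is such a polynomial, its resultant with $f$ with respect to $Y$ is nonzero and vanishes at every $X(x_i)$. So $H_X\le bh(f_1)+Jh(f)$. By \eqref{eq:siegel},
$$(1-\delta)\frac{H_X}b\le\frac{H_X}J+\frac{H_Y}a+\frac{Jh(f)}b.$$
Now use $b/\delta\le J\le2(b+M/a)/\delta$ and \eqref{eq:hf}, and divide by $e$.
\end{proof}

\begin{proposition}
\label{prop:heights}
Suppose that $V$ has more than $100N^4D^2$ points with $\|x\|\le\eta$. Let $x_1,\dots,x_M\in V(K)$ be such that every character either takes distinct values at them or maps all of them into $k$. Then, for $\psi,\psi'\in\R^N$ of positive degree and $0<\delta<1$,
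\begin{align}
\sum_i\bigl(g_{\psi'}(x_i)-g_\psi(x_i)\bigr)&\le\delta\sum_i\|x_i\|+O\bigl(\delta^{-3}(D^2+M)\eta\bigr),\label{eq:QE1}\\
\sum_i\|x_i\|&\le4N\sum_ig_\psi(x_i)+O\bigl((D^2+M)\eta\bigr).\label{eq:QE2}
\end{align}
\end{proposition}

\begin{proof}
Let $\deg\psi=1$ and $R\ge N$, and let $X$ be obtained from $RD\psi$ by rounding each coordinate to a nearest integer. The coordinate functions have degree at most $D$, so $\deg(X-RD\psi)\le ND/2$. It follows that
\begin{equation}
\label{eq:round}
|\deg X-RD|\le\frac{ND}2,\qquad |g_X(x)-g_\psi(x)|\le\frac{2N}R\|x\|.
\end{equation}

Choose an Auerbach basis $\psi_1,\dots,\psi_r$ for the norm $\deg$ on the quotient of $\R^N$ by its null space. Thus $\deg\psi_j=1$, and the coordinates of any $\psi$ in this basis have absolute value at most $\deg\psi$. Hence $\|x\|\le\sum_jg_{\psi_j}(x)$. Rounding with $R=4N^2$ gives characters $X_j$ with $0<\deg X_j\le5N^2D$ and
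\begin{equation}
\label{eq:basis}
\|x\|\le2\sum_jg_{X_j}(x).
\end{equation}
By Lemma~\ref{lem:plane}(a) for the pairs $(X_1,X_j)$, almost every fiber of $X_1$ over $k^*$ has a point with $\|x\|\le32N\eta$. So there are infinitely many such points, and Lemma~\ref{lem:plane} applies to \emph{all} pairs of characters of positive degree, with $32N\eta$ in place of $\eta$.

Normalize $\psi'$ and $\psi$ to have degree $1$, and round them with $R=8N/\delta$ to characters $X$ and $Y$. Then \eqref{eq:QE1} follows from \eqref{eq:round} and from Lemma~\ref{lem:plane}(b) with $\delta/4$ in place of $\delta$. (If $X$ maps all the $x_i$ into $k$, the inequality of the lemma is trivial.) Finally, \eqref{eq:QE2} follows from \eqref{eq:basis} and from \eqref{eq:QE1} with $\psi'=X_j$ and $\delta=1/(4N)$.
\end{proof}

\section{Proof of our main result}
\label{sec:proof}

We use the notation of Theorem~\ref{thm:main}. The map $\Phi$ is a group endomorphism, given by an integer matrix $A$, followed by a translation. Choose $M_1=M_1(N)$ divisible by the order of every root of unity of degree at most $N!$, and put $\Psi=\Phi^{2M_1}$ and $B=A^{2M_1}$. Then no quotient of two distinct numbers among $1$ and the nonzero eigenvalues of $B$ is a root of unity. Also, a nonzero rational eigenvalue $\mu^{2M_1}$ of $B$, where $\mu$ is an eigenvalue of $A$, is a positive integer. Indeed, the conjugates of $\mu$ differ from $\mu$ by roots of unity, so $\mu^{M_1}\in\Z$.

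Fix $\ell$ with $N\le\ell<N+2M_1$, and put
$$y_n=\Psi^n(\Phi^\ell(\alpha)),\qquad S'=\{n\in\N_0\colon y_n\in V\}.$$
It suffices to show that (ii) or (iii) holds if $\#S'>C'D^2$, where $C'$ is large in terms of $N$. We assume this inequality from now on.

The point $y_{n+1}/y_n$ is the image of $\beta:=y_1/y_0$ under $B^n$. As the orbit is infinite, $\beta$ is not torsion, so one of its coordinates $t$ is transcendental over $\F_p$. Complete $t$ to a transcendence basis of $K$, and let $k$ be the algebraic closure in $K$ of the field generated by the other elements of this basis. We are now in the setting of Sections~\ref{sec:cyclic} and~\ref{sec:heights}, with $\bar\beta\ne0$.

\begin{claim}
\label{claim:linear}
There are positive integers $\lambda_1<\dots<\lambda_s$, with $1\le s\le N$, and nonzero $a_1,\dots,a_s\in W$ with $Ba_i=\lambda_ia_i$, such that
\begin{equation}
\label{eq:linear}
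\bar y_n=\bar y_0+\sum_{i=1}^su_i(n)a_i,\qquad u_i(n)=1+\lambda_i+\dots+\lambda_i^{n-1}.
\end{equation}
Moreover, for each $v$ at most one of the vectors $w_v(a_i)$ is nonzero.
\end{claim}

\begin{proof}
Since $\ell\ge N$, each $w_v(\beta)$ lies in $A^N\Q^N$, on which $B$ is invertible. So any affine function of $w_v(y_n)$ is a non-degenerate linear recurrence sequence of order at most $N+1$, or is zero.

Suppose that, for some $v$, the points $w_v(y_n)$ with $n\in\N_0$ are not collinear. This remains so after projecting to two suitable coordinates. The corresponding projection of $V$ lies on a plane curve of degree at most $D$. For $n\in S'$, the projection of $w_v(y_n)$ lies on the tropicalization of that curve, that is, on the locus where the least valuation among the terms of its equation is attained twice. This locus is dual to a lattice subdivision of the Newton polygon, so it is covered by $O(D^2)$ lines. By Theorem~\ref{thm:schmidt}, each line is met for $O(1)$ values of $n$. This contradicts $\#S'>C'D^2$.

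So each nonzero $w_v(\beta)$ is a rational eigenvector of $B$, with nonzero eigenvalue. Let $\lambda_1<\dots<\lambda_s$ be the eigenvalues which occur. Then $\prod_i(B-\lambda_i)$ kills $\bar\beta$, and we take the $a_i$ to be the components of $\bar\beta$ in the eigenspaces of $B$ on $W$.
\end{proof}

The next step plays two rates of growth of heights against each other, an idea used qualitatively in \cite{XY2}.

\begin{claim}
\label{claim:pure}
We have $s=1$.
\end{claim}

\begin{proof}
Suppose that $s\ge2$. We show that every finite subset $S''$ of $S'$ has $O(D^2)$ elements, which is a contradiction. By Claim~\ref{claim:linear}, for all $\psi\in\R^N$,
\begin{equation}
\label{eq:additive}
h_\psi(\bar y_n-\bar y_m)=\sum_i|u_i(n)-u_i(m)|\,h_\psi(a_i).
\end{equation}
Taking distinct $m,n\in S'$, we see that $a_i\in W_V$ for all $i$. The function $T(n)=\sum_iu_i(n)\|a_i\|$ is strictly increasing, and
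$$N^{-1}|T(n)-T(m)|\le\|\bar y_n-\bar y_m\|\le|T(n)-T(m)|.$$

We may assume that $\#S''\ge M_0:=100N^4D^2+1$. Choose $M_0$ elements of $S''$ whose images under $T$ have the least possible diameter $\eta>0$, and let $n_1$ be the smallest of them. Conjugating by a translation, we assume that $y_{n_1}$ is the identity. An interval shorter than $\eta$ contains fewer than $M_0$ points of $T(S'')$. Hence, for $R\ge1$,
\begin{equation}
\label{eq:small}
\#\{n\in S''\colon\|y_n\|\le R\eta\}=O(RD^2).
\end{equation}
By \eqref{eq:additive}, Proposition~\ref{prop:heights} applies to any set of points $y_n$ with $n\in S''$.

Put $\lambda=\lambda_s\ge2$. Since the eigenspaces of $B$ are independent, we can choose $\psi$ with $h_\psi(a_i)\ne0$ exactly for $i=s$, and $\psi'$ with $h_{\psi'}(a_i)\ne0$ exactly for $i=1$. Both have positive degree, because $a_1,a_s\in W_V$.

Suppose that $M$ elements $n\in S''$ satisfy $\|y_n\|>R\eta$ and $g_\psi(y_n)<\|y_n\|/(8N)$. Then \eqref{eq:QE2} gives $MR=O(D^2+M)$. So $M=O(D^2)$ for a suitable $R=R(N)\ge8N$. In view of \eqref{eq:small}, it remains to count the $n\in S''$ with
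\begin{equation}
\label{eq:rest}
g_\psi(y_n)\ge\|y_n\|/(8N)\quad\text{and}\quad g_\psi(y_n)>\eta.
\end{equation}

For $n\le n_1+1$ we have $|u_s(n)-u_s(n_1)|\le\lambda^{n_1}=u_s(n_1+1)-u_s(n_1)$, so $g_\psi(y_n)\le T(n_1+1)-T(n_1)\le\eta$. Hence \eqref{eq:rest} forces $n=n_1+m$ with $m\ge2$. In this range, $g_\psi(y_n)$ and $g_{\psi'}(y_n)$ are fixed positive multiples of $u_s(m)$ and $u_1(m)$ respectively, and
\begin{equation}
\label{eq:rates}
\frac{u_s(m+1)}{u_s(m)}\ge\lambda,\qquad\frac{u_1(m+1)}{u_1(m)}=\lambda_1+\frac1{u_1(m)}\le\lambda-\frac12.
\end{equation}

Apply \eqref{eq:QE1} to a single point satisfying \eqref{eq:rest}, with $\psi,\psi'$ in both orders and with $\delta=1/(128N\lambda)$. We find $C''=C''(N)$ such that
$$\left|\frac{g_{\psi'}(y_n)}{g_\psi(y_n)}-1\right|\le\frac1{8\lambda}\quad\text{if}\quad g_\psi(y_n)\ge C''\lambda^4D^2\eta.$$
By \eqref{eq:rates}, this quotient is multiplied by at most $1-1/(2\lambda)$ when $n$ increases by $1$. So at most one $n$ satisfying \eqref{eq:rest} has $g_\psi(y_n)\ge C''\lambda^4D^2\eta$. The others have $\eta<g_\psi(y_n)<C''\lambda^4D^2\eta$, and by \eqref{eq:rates} there are $O(\log2D)$ of them.
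\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the two claims, $B\bar\beta=\lambda\bar\beta$ for some $\lambda\in\N$, and $\bar y_n=\bar y_0+u(n)\bar\beta$ with $u(n)=1+\lambda+\dots+\lambda^{n-1}$. Let $T$ now denote the smallest subtorus such that $V$ lies in a translate $Y$ of $T$.

Suppose first that $V$ is a coset, and take $m<n$ in $S'$. Since $y_n/y_m\in T(K)$, a nonzero vector $w_v(\beta)$ spans the line of cocharacters of $T$. So $B$ preserves $T$, and $\Psi^{n-m}$ maps $V=y_mT$ into $y_nT=V$. Then (ii) holds by Proposition~\ref{prop:AP}.

Otherwise, we apply Theorem~\ref{thm:cyclic} to $y_0^{-1}V$. After conjugating $\Phi$ by a translation, we may assume that $V$ is defined over $k$ and that
$$\bar y_n=(u(n)-b_0)\bar\beta\quad\text{for some }b_0\in\Q.$$
For all $n\in S'$ but at most one, $y_n$ is a generic point of $V$ over $k$. So a character is constant on $V$ if and only if it kills every $w_v(\beta)$. Hence the $w_v(\beta)$ span the space of cocharacters of $T$, and $B$ acts on $T$ as $x\mapsto x^\lambda$. For $m<n$ in $S'$ we therefore have
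\begin{equation}
\label{eq:onY}
\Psi^{n-m}(x)=y_n\cdot(x/y_m)^{\lambda^{n-m}}\qquad(x\in Y).
\end{equation}

{\bf Case $\lambda\ge2$.} Write $u(n)-b_0=(\lambda^n-b_1)/(\lambda-1)$. By Lemma~\ref{lem:degree}(b), the nonzero numbers $\lambda^n-b_1$ with $n\in S'$ lie in one coset of $\pm p^\Z$. If $b_1\ne0$, then Theorem~\ref{thm:BS}, applied with $r\le3$ to $\lambda^n/b_1+(b_1-\lambda^n)/b_1=1$, gives $\#S'\le2^{32}+1$. So $b_1=0$. Then $\bar y_n=\lambda^{n-m}\bar y_m$, and the map \eqref{eq:onY} is defined over $k$. It sends the generic point $y_m$ of $V$ into $V$, so it maps $V$ into $V$. Again (ii) holds.

{\bf Case $\lambda=1$.} Fix $m<n$ in $S'$. By \eqref{eq:onY}, the iterate $\Theta=\Psi^{n-m}$ acts on $Y$ as the translation by $\tau=y_n/y_m$. No nontrivial character of $T$ maps $\tau$ into $k$, so the positive powers of $\tau$ are Zariski dense in $T$.

Let $S_Y\supseteq S$ be the set of $i\in\N_0$ with $\Phi^i(\alpha)\in Y$. For $i<i'$ in $S_Y$, the map $\Phi^{i'-i}$ commutes with $\Theta$, so it sends $\tau^j\Phi^i(\alpha)$ to $\tau^j\Phi^{i'}(\alpha)$ for all $j\in\N$. By density, it acts on $Y$ as a translation. As in Proposition~\ref{prop:AP}, it follows that $S_Y=n_0+r_0\N_0$ for some $n_0\in\N_0$ and $r_0\in\N$. Also, $\Phi^{r_0}$ acts on $Y$ as the translation by a point $\tau_0$, of which $\tau$ is a power.

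The classes of $\tau_0$ and $\Phi^{n_0}(\alpha)$ both lie in $\Q\bar\beta$, and $\bar\tau_0\ne0$. Write the class of $\Phi^{n_0}(\alpha)$ as $(r/e)\bar\tau_0$, with $e\in\N$ and $\gcd(r,e)=1$, and choose $\sigma\in G(K)$ with $\sigma^e=\tau_0$. Then there is $\zeta\in G(k)$ such that
$$\Phi^{n_0+r_0j}(\alpha)=\zeta\sigma^{r+ej}\qquad(j\in\N_0).$$
Let $V_1=\zeta^{-1}V$ and $\Lambda=\{l\in\Z\colon l\equiv r\bmod e,\ \sigma^l\in V_1\}$. We obtain
\begin{equation}
\label{eq:S}
S=\{n_0+r_0(l-r)/e\colon l\in\Lambda\}\cap[n_0,\infty).
\end{equation}

By Lemma~\ref{lem:degree}(b), the quotient of two nonzero elements of $\Lambda$ of the same sign lies in $p^\Z$. Two distinct such elements exist, because $\#S>3$. Both are prime to $e$, so $p\nmid e$. Let $l\in\Lambda$ be nonzero, so that $\sigma^l$ is a generic point of $V_1$ over $k$. An integer $lp^j$, with $j\in\Z$, lies in $\Lambda$ if and only if $p^j\equiv1\bmod e$ and $V_1$ is fixed by the $j$-th power of the Frobenius automorphism. These conditions do not depend on $l$, and they define a nonzero subgroup $j_0\Z$ of $\Z$, with $j_0\in\N$.

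Put $q=p^{j_0}$. Then $V_1$ is defined over $\F_q$. The positive elements of $\Lambda$, if there are any, form one sequence $\{l_+q^j\colon j\in\N_0\}$, and likewise for the negative elements. So \eqref{eq:S} has the form \eqref{eq:form} with $b=n_0-r_0r/e$, and (iii) holds.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} is optimal in its dependence on $D$, and it is uniform in $p$, $K$, $\Phi$ and $\alpha$. We have not tried to optimize $C(N)$, which inherits a very rapid growth from Theorem~\ref{thm:schmidt}. The constant in Theorem~\ref{thm:cyclic} is absolute, but we do not know whether $C(N)$ can be taken independent of $N$. Our argument also does not cover curves in abelian varieties, since Claim~\ref{claim:linear} needs places at which the orbit is unbounded.
\end{remark}

\end{document}
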